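# Exact recovery of multileaf topology from hotspot autocorrelations at arbitrary eccentricity and inclination in Schwarzschild spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed orbits around a black hole are labeled by the leaf, whirl and vertex numbers $(z,w,v)$. Xie, Zhu and Li found numerically, at one inclination, that these integers follow from counting bands and recurrence points in the autocorrelation of a hotspot image. We prove an inversion rule that holds for every multileaf Schwarzschild geodesic, every eccentricity $0<e<1$, every inclination $0\le i<\pi/2$ and every image order. It uses only the edges of the unwrapped correlation band at angular displacements that are multiples of $\pi$, and it needs no knowledge of the mass, the viewing geometry or the emission law. The first full-turn displacement at which the band has zero width gives $N=z(w+1)+v$. The turn number $k$ with the smallest excess lag satisfies $kz\equiv\pm1\pmod N$, and at most one comparison of half-turn lags fixes the sign. We also show that the earlier counts are not valid in general. The band count holds at all eccentricities only for the $(z,0,1)$ orbits, and the recurrence count fails for every orbit at small eccentricity unless the observer is exactly face-on.

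## I. Introduction

Periodic orbits organize bound motion in the strong field of a black hole. In the taxonomy of Levin and Perez-Giz [1], a closed orbit has $z$ leaves, makes $w$ extra whirls per radial cycle, and advances by $v$ vertices from one apastron to the next. The orbital motion of flares near Sgr A* [2] raises the question of whether such structure can be read from the images of a hotspot. Light curves give partial answers. For example, Tan et al. [3] related the number of peaks to $z$ in one family of orbits and noted that the relation is not universal.

Correlations in time and position angle offer another approach. They have been used to isolate lensing echoes [4,5] and to test the Kerr geometry [6]. For a pointlike hotspot on a circular orbit, Zhu [7] obtained the correlation in closed form and found bands whose width is modulated by the inclination.

The closest earlier work is that of Xie, Zhu and Li [8], who ray-traced hotspots on closed Schwarzschild geodesics. For the orbits they examined, at inclination $\pi/9$ and mostly at $e=0.3$, the numbers of bands and recurrence points were

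$$
N_{\rm band}=z(w+1)+v-1,\qquad N_{\rm rec}=z+1 . \tag{1}
$$

These two counts determine $(z,w,v)$. The relations are empirical, and their range of validity was left open.

In this work, we solve the inverse problem for the same model without restricting the eccentricity, and for every inclination short of edge-on. Theorem 1 gives an explicit rule for $(z,w,v)$. It rests on two facts. At displacements that are multiples of $\pi$, projection onto the sky drops out exactly. The remaining light-travel delay is provably too small to hide the nonuniformity of the orbital motion. Theorems 2 and 3 show that a new rule is needed, since each relation in Eq. (1) holds in one regime and fails in another. All results are analytic.

The paper is arranged as follows. Section II describes the orbits and the correlation. Section III states and proves the inversion rule. Section IV treats the effects of eccentricity and inclination on Eq. (1), and Sec. V contains our conclusions. Appendix A proves the orbital inequalities, and Appendix B extends the recovery to orbits that do not close.

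## II. Closed orbits and image correlations

This section reduces the edges of the correlation band to one lag function. We set $G=c=M=1$ and write $f=1-2/r$ and $r_*=r+2\ln(r/2-1)$.

### A. Orbital motion of the hotspot

The hotspot follows an equatorial geodesic with specific energy $E<1$ and angular momentum $L>0$. In the Darwin parametrization [9,10], with $0<e<1$ and $p>6+2e$,

$$
r=\frac{p}{1+e\cos\chi},\qquad
\frac{d\phi}{d\chi}=\sqrt{\frac{p}{p-6-2e\cos\chi}},\qquad
P(r)\equiv\frac{dt_{\rm s}}{d\phi}=\frac{E}{L}\,\frac{r^3}{r-2}. \tag{2}
$$

Here $t_{\rm s}$ is the emission time, $E/L=S/p^{3/2}$ and $S^2=(p-2)^2-4e^2$. The turning points are $r_{\rm p}=p/(1+e)>4$ and $r_{\rm a}=p/(1-e)$. The function $P$ increases on $[r_{\rm p},r_{\rm a}]$, and we write $P_{\rm p}=P(r_{\rm p})$.

The number of revolutions in one radial period $T_r$ is

$$
q=\frac1\pi\int_0^\pi\frac{d\phi}{d\chi}\,d\chi\ \ge\ \sqrt{\frac{p}{p-6}}, \tag{3}
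$$

where the bound is Jensen's inequality. The integral decreases from $\infty$ to $1$ as $p$ increases. Thus $q$ and $e$ fix $p$, which at fixed $q$ is continuous for $0\le e\le1$.

A multileaf orbit has $z\ge2$, $w\ge0$, $1\le v<z$ and $\gcd(z,v)=1$ [1]. It closes after $N$ revolutions and a time $T$, where

$$
N=z(w+1)+v,\qquad q=N/z,\qquad T=zT_r . \tag{4}
$$

In particular, $2\le z<N$ and $\gcd(z,N)=1$.

We use the radial phase $\xi$ defined by $\phi=\phi_{\rm p}+q\xi$, where $\phi_{\rm p}$ is the azimuth of a periastron passage at $t_{\rm s}=0$. The radius $r(\xi)$ is even and $2\pi$-periodic. Define

$$
X(\xi)=q\,[P(r(\xi))-P_{\rm p}]\ge0,\qquad
A=\frac1\pi\int_0^\pi X\,d\xi,\qquad
\Gamma(\xi)=\int_0^\xi(A-X)\,d\xi' . \tag{5}
$$

Then $\Gamma$ is odd and $2\pi$-periodic, and

$$
t_{\rm s}(\xi)=\frac{T_r}{2\pi}\,\xi-\Gamma(\xi). \tag{6}
$$

The time $A>0$ measures the nonuniformity of the motion. The following inequalities, proved in Appendix A, compare it with the radial light-crossing time $R=r_*(r_{\rm a})-r_*(r_{\rm p})$.

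**Lemma 1.** *For all $0<e<1$ and $p>6+2e$,*

$$
\Gamma(\xi)\ge A\sin\xi\qquad(0\le\xi\le\pi), \tag{7a}
$$

$$
\left|\frac{dr_*}{d\xi}\right|\le X(\xi)+\frac49A, \tag{7b}
$$

$$
R\le\frac{3A}{2\sqrt p}. \tag{7c}
$$

### B. Correlation bands of a hotspot image

A static observer sits at any radius $r_{\rm o}>2$, at azimuth $0$ and inclination $0\le i<\pi/2$. Each ray lies in the plane containing the black hole, the source and the observer. The angle $\psi$ between the source and observer directions and the position angle $\Phi$ of the image therefore obey [11]

$$
\cos\psi=\sin i\cos\phi,\qquad
\frac{d\Phi}{d\phi}=\frac{\cos i}{1-\sin^2 i\cos^2\phi}. \tag{8}
$$

The second relation is the derivative of $\tan\Phi=\tan\phi/\cos i$. We follow $\Phi$ continuously, so that it increases with $\phi$ and $\Phi(\phi+\pi)=\Phi(\phi)+\pi$. Changing the image order only adds a constant to $\Phi$.

In the plane of the ray, travel time is length in the optical metric $dr_*^2+(r^2/f)\,d\psi^2$. This metric is complete and has Gaussian curvature $-(2r-3)/r^4<0$ [12]. By the Cartan–Hadamard theorem, two points of its universal cover are joined by exactly one geodesic, whose length is their distance. Each image order corresponds to one lift of the source to the cover.

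Fix an image order. Its travel time $D(r,\psi)$ is then an analytic distance function, and the triangle inequality gives

$$
|D(r_1,\psi)-D(r_2,\psi)|\le|r_*(r_1)-r_*(r_2)| . \tag{9}
$$

This is the only estimate on light propagation that we need. The hotspot has optical speed less than one, so the arrival time $t=t_{\rm s}+D$ has a positive derivative along the orbit. Hence $\Phi(t)$ is analytic and strictly increasing, with $\Phi(t+T)=\Phi(t)+2\pi N$.

Let $F(t)>0$ be the flux of the image, assumed continuous. The autocorrelation of Refs. [7,8] can be written as

$$
\begin{aligned}
C(\Delta t,\Delta\Phi)&=\sum_{k\in\mathbb Z}\widetilde C(\Delta t,\Delta\Phi+2\pi k),\\
\widetilde C(\Delta t,\alpha)&=\int_0^T F(t)F(t+\Delta t)\,
\delta\big(\alpha-\Phi(t+\Delta t)+\Phi(t)\big)\,dt .
\end{aligned}\tag{10}
$$

The unwrapped correlation $\widetilde C$ retains the number of whole turns. Its support is a single band $\tau_-(\alpha)\le\Delta t\le\tau_+(\alpha)$, with edges

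$$
\tau_-(\alpha)=\min_\Phi\,[t(\Phi+\alpha)-t(\Phi)],\qquad
\tau_+(\alpha)=\max_\Phi\,[t(\Phi+\alpha)-t(\Phi)] . \tag{11}
$$

The edges do not depend on $F$.

If the terms in Eq. (10) do not overlap, $\widetilde C$ is found by following the band of $C$ through the origin. If they overlap, it can be computed from the same movie. For an analytic flux, such as that of a steady emitter, it contains no information beyond $C$.

**Lemma 2.** *If $F$ is real analytic, then $C$ determines $\widetilde C$.*

*Proof.* For small $|\Delta t|$ all displacements lie in $(-\pi,\pi)$, so $\widetilde C=C$ there. For each real $\kappa$, the Fourier transform

$$
\int\widetilde C(\Delta t,\alpha)\,e^{{\rm i}\kappa\alpha}d\alpha
=\int_0^TF(t)F(t+\Delta t)\,e^{{\rm i}\kappa[\Phi(t+\Delta t)-\Phi(t)]}dt
$$

is real analytic in $\Delta t$. Its values at small lags therefore determine it at all lags. ∎

We now take $\alpha=m\pi$, with $m$ a positive integer. By Eq. (8), two images differ by $m\pi$ in position angle exactly when their sources differ by $m\pi$ in azimuth. The radial phases then differ by $s_m=m\pi/q$, and the lag is

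$$
\ell_m(\xi)=\frac{mT}{2N}+\Gamma(\xi)-\Gamma(\xi+s_m)
+D\big(r(\xi+s_m),\psi_m\big)-D\big(r(\xi),\psi\big). \tag{12}
$$

Here $\psi$ belongs to the first emission point, and $\psi_m$ equals $\psi$ for even $m$ and $\pi-\psi$ for odd $m$. The edges $\tau_\pm(m\pi)$ are the maximum and minimum of $\ell_m$. We define the *excess lag* by

$$
d_m=\tau_+(m\pi)-\frac{mT}{2N}. \tag{13}
$$

For even $m$, let $s\in[0,2\pi)$ be the residue of $s_m$ modulo $2\pi$. At $\xi=\pi-s/2$ and at $\xi=-s/2$, the two emission points have equal radii, so the travel times cancel exactly. The first choice and Eq. (7a) give $d_m\ge2\Gamma(\pi-s/2)\ge2A\sin(s/2)$. The second gives the corresponding bound on the other edge. Thus

$$
d_m\ge2A\sin\frac s2,\qquad
\tau_-(m\pi)\le\frac{mT}{2N}-2A\sin\frac s2\qquad(m\text{ even}). \tag{14}
$$

## III. Recovery of Closed-Orbit Topology from the Band Edges

For an integer $y$ coprime to $N$, define an odd integer $m(y)$ between $0$ and $2N$ as follows. If $y$ is odd, $m(y)$ is the solution of $m\,y\equiv-1\pmod{2N}$. If $y$ is even, then $N$ is odd and we put $m(y)=N$.

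**Theorem 1.** *Consider any multileaf closed geodesic with $0<e<1$ and any periastron direction, seen in any fixed image order at any inclination $0\le i<\pi/2$.*

1. *$N$ is the least positive integer $k$ with $\tau_-(2\pi k)=\tau_+(2\pi k)$, and $T=\tau_+(2\pi N)$.*
2. *If $N\le4$, then $z=N-1$. If $N\ge5$, let $k_*$ be any minimizer of $d_{2k}$ over $1\le k\le N-1$. Then*
$$
k_*z\equiv\pm1\pmod N . \tag{15}
$$
3. *Equation (15) leaves two candidates, $y$ and $N-y$, in $\{1,\dots,N-1\}$. If one of them is $1$, then $z$ is the other. Otherwise $z$ is the candidate with the smaller value of $d_{m(\cdot)}$.*

*Finally, $w=\lfloor N/z\rfloor-1$ and $v=N\bmod z$.*

The last line is the arithmetic step of Ref. [8]. The rule is unchanged by rescaling time, so it does not require the black hole mass.

*Proof of part 1.* For $m=2k$ we have $s_m=2\pi kz/N$. Since $\gcd(z,N)=1$, its residue vanishes exactly when $N$ divides $k$. If the residue is nonzero, Eq. (14) shows that the band has positive width. For $k=N$, Eq. (12) gives $\ell_{2N}\equiv T$.

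*Proof of part 2.* For $N=3$ or $4$, the only integer $z$ with $2\le z<N$ and $\gcd(z,N)=1$ is $N-1$.

Let $N\ge5$ and $\sigma=2\pi/N$. As $k$ runs from $1$ to $N-1$, so does $j=kz\bmod N$, and $s=j\sigma$. For $2\le j\le N-2$, Eq. (14) gives

$$
d_{2k}\ge2A\sin\sigma . \tag{16}
$$

For $j=N-1$ we have $s_{2k}\equiv-\sigma$. Equations (9), (12) and (7b) then give

$$
d_{2k}\le\max_\xi\int_{\xi-\sigma}^{\xi}\left(A-X+\left|\frac{dr_*}{d\xi'}\right|\right)d\xi'
\le\frac{13}{9}A\sigma . \tag{17}
$$

For $0<\sigma\le2\pi/5$, one has $2\sin\sigma/\sigma>1.513>13/9$. A minimizer must therefore have $j=1$ or $j=N-1$.

*Proof of part 3.* The candidates are $z$ and $N-z$. The case in which one of them is $1$ is settled by $z\ge2$, and it includes $N=6$. It remains to treat $N\ge7$, and $N=5$ with $z=2$ or $3$.

Put $a=m(z)$ and $b=m(N-z)$. We must show that $d_a<d_b$. The definition of $m(\cdot)$ gives, modulo $2\pi$,

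$$
s_a=\begin{cases}0,&z\text{ even},\\-\pi/N,&z\text{ odd},\end{cases}
\qquad
s_b=\begin{cases}\pi,&N-z\text{ even},\\\pi+\pi/N,&N-z\text{ odd}.\end{cases} \tag{18}
$$

For $s_b$ we used $bz\equiv N-b(N-z)\pmod{2N}$, which holds because $b$ is odd. Below, $s_a$ and $s_b$ denote these representatives.

Let $\xi_0$ maximize $\ell_a$. Since $\Gamma'\le A$ and $s_a\le0$,

$$
\Gamma(\xi_0)-\Gamma(\xi_0+s_a)\le A|s_a| .
$$

Advancing the first emission point by $l$ whole turns leaves $\psi$ unchanged and shifts $\xi$ by $2\pi lz/N$. Modulo $2\pi$, these shifts run through all multiples of $2\pi/N$. Hence there is a point $\xi_1$ with the same $\psi$ as $\xi_0$ and with $\xi_1\equiv\pi-s_b/2+\epsilon$, where $|\epsilon|\le\pi/N$. Both angles $\pi-s_b/2\pm\epsilon$ lie in $[0,\pi]$, so Eq. (7a) gives

$$
\Gamma(\xi_1)-\Gamma(\xi_1+s_b)
=\Gamma\!\left(\pi-\frac{s_b}2+\epsilon\right)+\Gamma\!\left(\pi-\frac{s_b}2-\epsilon\right)
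\ge2A\sin\frac{s_b}2\cos\frac\pi N .
$$

Because $a$ and $b$ are both odd, the travel times in $\ell_b(\xi_1)$ and $\ell_a(\xi_0)$ are evaluated at the same two angles, $\psi$ and $\pi-\psi$. By Eq. (9), their contributions differ by at most $2R$. Equation (7c) now yields

$$
\frac{d_b-d_a}{A}\ \ge\ 2\sin\frac{s_b}2\cos\frac\pi N-|s_a|-\frac3{\sqrt p}. \tag{19}
$$

We check the three cases.

- For $N\ge7$, use $p>6$. The right side exceeds $2\cos\frac{\pi}{14}\cos\frac\pi7-\frac\pi7-\frac3{\sqrt6}>0.08$.
- For $N=5$ and $z=2$, it exceeds $2\cos\frac\pi{10}\cos\frac\pi5-\frac3{\sqrt6}>0.31$.
- For $N=5$ and $z=3$, we have $q=5/3$, and Eq. (3) gives $p\ge75/8$. The right side is at least $2\cos\frac\pi5-\frac\pi5-3\sqrt{8/75}>0.009$.

Thus $d_a<d_b$ in every case. The formulas for $w$ and $v$ follow from Eq. (4). ∎

The proof gives explicit margins that do not depend on the observer. In part 2, every incorrect $k$ exceeds the minimum by more than $0.43A/N$. In part 3, the gap exceeds $0.009A$, and it exceeds $0.08A$ when $N\ge7$.

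As an example, three multileaf orbits have $N=5$. The first two are the degenerate pair discussed in Ref. [8]. Theorem 1 separates all three at every $e$ and $i$:

| Orbit | Minimizer of $d_2,d_4,d_6,d_8$ | Half-turn comparison |
|---|---|---|
| $(4,0,1)$ | $d_2$ or $d_8$ | not needed |
| $(3,0,2)$ | $d_4$ or $d_6$ | $d_3<d_5$ |
| $(2,1,1)$ | $d_4$ or $d_6$ | $d_5<d_3$ |

## IV. Effects of eccentricity and inclination on the counting relations

For $0<\Delta t<T$, the support of $C$ on the slice $\Delta\Phi=0$ is the union of the intervals

$$
I_k=[\tau_-(2\pi k),\tau_+(2\pi k)],\qquad k=1,\dots,N-1 .
$$

The first relation in Eq. (1) is therefore exact as a count of the passages of the unwrapped band through this slice. These passages need not be visibly separate. As in the width analysis of Ref. [8], we identify the visible bands with the connected components of the slice, and we call their number $N_{\rm band}$.

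**Theorem 2.** *For every multileaf orbit and every $0\le i<\pi/2$:*

1. *No $I_k$ contains a multiple of $T_r$, and $z\le N_{\rm band}\le N-1$.*
2. *$N_{\rm band}=N-1$ for sufficiently small $e$, and $N_{\rm band}=z$ for $e$ sufficiently close to $1$. Hence the band relation in Eq. (1) holds at all eccentricities if and only if $(w,v)=(0,1)$.*
3. *At $e=0.3$, $N_{\rm band}<N-1$ whenever $w$ is sufficiently large.*

*Proof.* (1) Write $2\pi k/q=2\pi j+s$, with $j=\lfloor kz/N\rfloor$ and $0<s<2\pi$. Let $\Delta D$ be the difference of travel times in Eq. (12). Then

$$
\begin{aligned}
\ell_{2k}&=jT_r+[t_{\rm s}(\xi+s)-t_{\rm s}(\xi)]+\Delta D\\
&=(j+1)T_r-[t_{\rm s}(\xi+2\pi)-t_{\rm s}(\xi+s)]+\Delta D .
\end{aligned}
$$

The motion is timelike, so each bracket exceeds $|r_*(\xi+s)-r_*(\xi)|$. By Eq. (9), each therefore exceeds $|\Delta D|$, and

$$
I_k\subset\big(jT_r,(j+1)T_r\big). \tag{20}
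$$

Since $z/N<1$, every value $j=0,\dots,z-1$ occurs. This proves part 1.

(2) As $e\to0$ at fixed $q$, both $\Gamma$ and $R$ tend to zero, while $T/N$ has a positive limit. By Eq. (12), the $I_k$ shrink to the distinct points $kT/N$.

For the other limit, the two equal-radius pairs used in Eq. (14) show that $I_k$ contains

$$
jT_r+2t_{\rm s}(s/2)\qquad\text{and}\qquad(j+1)T_r-2t_{\rm s}(\pi-s/2).
$$

As $e\to1$, the time from periastron to any fixed phase below $\pi$ stays bounded, while $T_r>2R\to\infty$. Eventually each $I_k$ contains $(j+\frac12)T_r$. All intervals with the same $j$ then merge, leaving $z$ components. Finally, $N-1=z$ exactly when $(w,v)=(0,1)$.

(3) As $q\to\infty$ at fixed $e$, we have $p\to6+2e$. On bounded azimuthal intervals, the orbit tends to the homoclinic orbit around apastron and to the circular orbit $r=r_{\rm p}$ around periastron. The integral estimate (A4) also applies at $p=6+2e$. For the homoclinic orbit it gives

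$$
\frac{1}{2\pi P_{\rm p}}\int_{-\infty}^{\infty}(P-P_{\rm p})\,d\phi
\ \ge\ \sqrt{\frac{p}{p-6+2e}}\left(1-\frac2{r_{\rm p}}\right)
\left[\frac{(1+e)^2}{(1-e^2)^{3/2}}-1\right].
$$

At $e=0.3$ and $p=6.6$, the right side exceeds $1.34$. For some fixed $k$, the $k$ turns centered on apastron therefore take longer than $2\pi(k+1)P_{\rm p}$. The duration of $k+1$ turns centered on periastron tends to $2\pi(k+1)P_{\rm p}$. Travel times cancel for both pairs of endpoints. For large $q$ we obtain

$$
\tau_-(2\pi k)<\tau_-(2\pi(k+1))<\tau_+(2\pi k),
$$

so $I_k$ meets $I_{k+1}$. ∎

The eccentricity study in Ref. [8] used the $(3,0,1)$ orbit. It belongs to the only family for which the band count persists at all eccentricities.

We next consider the recurrence points. Let $W(\Delta t)$ be the difference between the maximum and minimum over $t$ of $\Phi(t+\Delta t)-\Phi(t)$. Reference [8] locates recurrence points at the local minima of the number of occupied angular bins. In the limit of fine bins, these are the local minima of $\min(W,2\pi)$ on $[0,T]$, endpoints included.

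**Theorem 3.** *Fix a multileaf type $(z,w,v)$.*

1. *For $i=0$ and every $0<e<1$, the zeros of $W$ on $[0,T]$ are exactly the $z+1$ lags $jT_r$.*
2. *For each $0<i<\pi/2$ and all sufficiently small $e>0$, one has $N_{\rm rec}\ge N+1>z+1$.*

*Proof.* (1) A zero of $W$ is a point where $\tau_+=\tau_-$. For $i=0$, $\Phi-\phi$ and $\psi$ are constant. The argument leading to Eq. (14) then applies to every displacement $\alpha$ and gives $\tau_+-\tau_-\ge4A|\sin(\alpha/2q)|$. At $\alpha=2\pi qj$, the lag is identically $jT_r$.

(2) Let $W_0$ and $T_0$ be the limits of $W$ and $T$ as $e\to0$ at fixed $q$. The limiting orbit is circular, so $W_0$ has period $T_0/N$ and vanishes at its multiples.

At $\phi=0$, Eq. (8) gives $d\psi/d\phi=0$ and $d\Phi/dt=1/(P\cos i)$. This differs from the mean value $1/P$, so the apparent rotation is nonuniform. Hence $0<W_0(x_0T_0)<2\pi$ for some $0<x_0<1/N$.

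The functions $W(xT)$ converge uniformly to $W_0(xT_0)$ for $0\le x\le1$. For small $e$ and each $k=1,\dots,N-1$, the value of $W(xT)$ at $x=k/N$ is therefore below its values at $x_0+(k-1)/N$ and $x_0+k/N$. All three values are below $2\pi$. Each of these $N-1$ intervals contains an interior local minimum, and the endpoints $0$ and $T$ supply two more. ∎

The additional minima come from the inclination-induced modulation seen for circular orbits in Ref. [7]. In this regime, the formula $z=N_{\rm rec}-1$ returns at least $N$ and misidentifies the orbit. Theorem 1 is unaffected, because at whole-turn displacements this modulation cancels.

## V. Conclusions and discussions

We proved that the edges of the unwrapped autocorrelation band determine $(z,w,v)$ for every multileaf Schwarzschild geodesic, through a finite and explicit rule. The result covers all eccentricities, inclinations $i<\pi/2$, observer distances and image orders. For an analytic flux, Lemma 2 shows that the ordinary autocorrelation $C$ already determines the topology. We also found regimes in which each relation in Eq. (1) holds and regimes in which it fails. These findings do not conflict with the examples computed in Ref. [8].

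The analysis assumes a pointlike source on an exact geodesic, one separately identified image, and lags extending to a full period. Lemma 2 is a uniqueness statement and does not give a stable way to unwrap noisy, overlapping bands. In that situation, the whole turns should be retained when the correlation is formed. The margins in Theorem 1 scale with $A$, so nearly circular orbits need correspondingly accurate timing. In Kerr spacetime the position angle also depends on the emission radius, and our proof does not apply. Whether a similar rule survives frame dragging remains open.

## Appendix A: Proof of the orbital inequalities

Let $u=1/r$ and $u_{\rm p}=1/r_{\rm p}<1/4$, and put

$$
\zeta=u_{\rm p}-u=\frac{2e}{p}\sin^2\frac\chi2 .
$$

By symmetry, it suffices to consider $0\le\xi\le\pi$.

**Proof of Eq. (7a).** The function $P\propto u^{-2}(1-2u)^{-1}$ is log-convex, and hence convex, in $u$. Thus $X$ is a convex function of $\zeta$ that vanishes at $\zeta=0$, and $X/\zeta$ is nondecreasing.

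By Eq. (2), $\chi(\xi)$ is convex and maps $[0,\pi]$ onto itself. Therefore $\chi\le\xi$ and $d\chi/d\xi\ge\chi/\xi$. Since $x\cot(x/2)$ decreases on $(0,\pi]$,

$$
\frac{d\ln\zeta}{d\xi}=\frac{d\chi}{d\xi}\cot\frac\chi2
\ge\frac\chi\xi\cot\frac\chi2\ge\cot\frac\xi2=\frac{d\ln(1-\cos\xi)}{d\xi}.
$$

Combining the two statements shows that

$$
\frac{X(\xi)}{1-\cos\xi}\ \text{ is nondecreasing on }(0,\pi]. \tag{A1}
$$

The function $X-A(1-\cos\xi)$ has zero integral over $[0,\pi]$. By (A1), it can change sign only from negative to positive. Its partial integrals are therefore nonpositive, which is Eq. (7a).

**Proof of Eq. (7b).** Since $P/r$ increases for $r\ge4$, we have $P-P_{\rm p}\ge P\zeta/u_{\rm p}$. Also $|dr_*/d\phi|=(L/E)P\,|d\zeta/d\phi|$. Hence

$$
\left|\frac{dr_*}{d\xi}\right|\le X\,VY,\qquad
V=\frac{Lu_{\rm p}}E,\qquad Y=\frac{d\chi}{d\phi}\cot\frac\chi2 . \tag{A2}
$$

At periastron, $E^2=(1-2u_{\rm p})(1+L^2u_{\rm p}^2)$. With $E<1$, this gives $V^2<2u_{\rm p}/(1-2u_{\rm p})<1$. Equation (3) gives $q^{-2}\le1-6/p<1-3u_{\rm p}$. Thus

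$$
\frac{V^2}{q^2}<\frac{2u_{\rm p}(1-3u_{\rm p})}{1-2u_{\rm p}}<\frac13 ,
$$

where the last step is equivalent to $18u_{\rm p}^2-8u_{\rm p}+1>0$.

Set $\lambda=1-(6+2e)/p>0$. Then $(d\chi/d\phi)^2=\lambda+(4e/p)\sin^2(\chi/2)$, which implies $\chi\ge\sqrt\lambda\,q\xi$. Using $\cot(\chi/2)\le2/\chi$ and $4e/p<1/2$, we find

$$
(VY)^2=V^2\left[\lambda\cot^2\frac\chi2+\frac{4e}p\cos^2\frac\chi2\right]
\le\frac4{3\xi^2}+\frac12 . \tag{A3}
$$

For $\xi\ge5/3$, this is less than $1$, and Eq. (7b) follows from (A2).

For $\xi<5/3$, (A3) gives $VY\le\frac12[1+(VY)^2]\le1+2/(3\xi^2)$. Moreover, by (A1),

$$
\pi A\ge\frac{X(\xi)}{1-\cos\xi}\int_\xi^\pi(1-\cos\xi')\,d\xi'
=\frac{X(\xi)\,(\pi-\xi+\sin\xi)}{1-\cos\xi}.
$$

In this range $\pi-\xi+\sin\xi>3\pi/4$, so $X\le\frac43A(1-\cos\xi)\le\frac23A\xi^2$. It follows that $X\,VY\le X+\frac49A$.

**Proof of Eq. (7c).** For $r\ge4$,

$$
\frac{d}{dr}\frac{r^3}{r-2}-2r=\frac{2r(r-4)}{(r-2)^2}\ge0 ,
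$$

so $P-P_{\rm p}\ge(E/L)(r^2-r_{\rm p}^2)$. The average of $r^2$ over $\chi$ is $p^2(1-e^2)^{-3/2}$. Bounding $d\phi/d\chi$ below by its value at apastron gives

$$
A=\frac1\pi\int_0^\pi(P-P_{\rm p})\frac{d\phi}{d\chi}\,d\chi
\ \ge\ \frac EL\sqrt{\frac p{p-6+2e}}\left[\frac{p^2}{(1-e^2)^{3/2}}-r_{\rm p}^2\right]. \tag{A4}
$$

The right side equals $\nu S(r_{\rm a}-r_{\rm p})/\sqrt{p-6+2e}$, where

$$
\nu=\frac1{1+e}+\frac{(1-e^2)^{-1/2}-1}{2e}\ \ge\ \frac1{1+e}+\frac e4+\frac{3e^3}{16}.
$$

The last expression is convex. At $e=1/2$, its value exceeds $0.815$ and its slope lies between $-0.054$ and $0$. The tangent line there shows that $\nu>0.788>7/9$ for all $0<e<1$.

Now define

$$
\beta=\frac{2}{\sqrt{(r_{\rm a}-2)(r_{\rm p}-2)}}=\frac{2\sqrt{1-e^2}}{S}.
$$

The inequality $\ln(x/y)\le(x-y)/\sqrt{xy}$ for $x\ge y>0$ gives $R\le(1+\beta)(r_{\rm a}-r_{\rm p})$. Direct expansion gives

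$$
\frac{p(p-6+2e)}{S^2}=1-\beta^2\left(1+\frac{r_{\rm p}}2\right)\le1-3\beta^2 .
$$

Finally, $(1+\beta)\sqrt{1-3\beta^2}\le1+\beta-\frac32\beta^2\le\frac76$. Therefore

$$
\frac AR\ge\frac{\nu\sqrt p}{(1+\beta)\sqrt{1-3\beta^2}}\ge\frac79\cdot\frac67\sqrt p=\frac23\sqrt p .
$$

This completes the proof of Lemma 1. ∎

## Appendix B: Orbits that do not close

For irrational $q$, define $\tau_\pm$ by the supremum and infimum in Eq. (11). Equations (12)–(14) remain valid with $T/N$ replaced by $T_r/q$. This quantity is observable, since it equals $\lim_{k\to\infty}\tau_+(2\pi k)/k$. By Eq. (14), the band has positive width at every whole-turn displacement $2\pi k$ with $k\ge1$, which distinguishes these orbits from closed ones.

**Theorem 4.** *Suppose that two bound, noncircular, nonclosed geodesics give the same $\tau_+(m\pi)$ for all positive integers $m$. Then they have the same $q$, even if their eccentricities, inclinations, image orders and central masses differ.*

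*Proof.* Let $\|s\|$ be the distance from $s$ to $2\pi\mathbb Z$, and let $K=\max(|\Gamma'|+|dr_*/d\xi|)$. Equations (9), (12) and (14) give

$$
2A\sin\frac{\|s_{2k}\|}2\le d_{2k}\le K\|s_{2k}\| .
$$

The two orbits, with ratios $q$ and $q'$, have the same $d_m$. Along any sequence of positive integers $k$, it follows that $k/q\to0$ modulo $1$ if and only if $k/q'\to0$ modulo $1$.

The closure of $\{(k/q,k/q')\}$ in the two-torus is thus a closed subgroup that projects bijectively onto each circle. It is the graph of a continuous automorphism of the circle, so $1/q'\equiv\pm1/q\pmod1$. Hence either $q'=q$ or $1/q'=1-1/q$.

To exclude the second possibility, choose odd integers $a_n$ and $b_n$ with $s_{a_n}\to0$ and $s_{b_n}\to\pi$ modulo $2\pi$. Repeat the argument leading to Eq. (19), starting from approximate maximizers. The phase shifts at fixed $\psi$ are now dense, so $\epsilon$ can be made arbitrarily small. We obtain

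$$
\liminf_n\,(d_{b_n}-d_{a_n})\ge2A-2R>0 .
$$

If $1/q'=1-1/q$, then $s'_m\equiv\pi-s_m$ for odd $m$. The two sequences exchange roles for the second orbit, and the same argument gives $\liminf_n(d_{a_n}-d_{b_n})>0$. This is a contradiction. ∎

## References

[1] J. Levin and G. Perez-Giz, Phys. Rev. D **77**, 103005 (2008), arXiv:0802.0459.

[2] R. Abuter et al. (GRAVITY), Astron. Astrophys. **618**, L10 (2018), arXiv:1810.12641.

[3] S. Tan, C. Jiang, D. Li, S. Hu, C. Deng, and W. Lin, JHEAp **54**, 100685 (2026), arXiv:2604.13832.

[4] S. Hadar, M. D. Johnson, A. Lupsasca, and G. N. Wong, Phys. Rev. D **103**, 104038 (2021), arXiv:2010.03683.

[5] Z. Zhang, Y. Hou, M. Guo, Y. Mizuno, and B. Chen, Phys. Rev. D **112**, 083024 (2025), arXiv:2503.17200.

[6] F.-S. Wei, Z. Zhang, Z. Zhang, and B. Chen, arXiv:2610.12199 (2026).

[7] Q.-H. Zhu, Phys. Rev. D **112**, 064021 (2025), arXiv:2503.22343.

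[8] F. Xie, Q.-H. Zhu, and X. Li, arXiv:2609.36767 (2026).

[9] C. G. Darwin, Proc. R. Soc. Lond. A **263**, 39 (1961).

[10] C. Cutler, D. Kennefick, and E. Poisson, Phys. Rev. D **50**, 3816 (1994).

[11] J.-P. Luminet, Astron. Astrophys. **75**, 228 (1979).

[12] G. W. Gibbons and M. C. Werner, Class. Quantum Grav. **25**, 235009 (2008), arXiv:0807.0854.
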